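\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Blow-up of stretched magnetohydrodynamic flows]
{Field lines, Gaussians, and the blow-up of stretched magnetohydrodynamic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

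\begin{abstract}
\noindent
The equations of ideal magnetohydrodynamics have solutions that are periodic in two
directions and linear in the third. In 2001, Gibbon and Ohkitani found numerical evidence
that such solutions blow up in finite time, and that the horizontal magnetic field becomes
singular at a very late stage. We prove that this scenario occurs for an open set of smooth
initial data. At time $\tau$ before the singularity, the stretching rate has size $1/\tau$
and a Gaussian profile of width $(\pi|\log\tau|)^{-1/2}$, while the horizontal magnetic field
has size $\tau^{-1/2+o(1)}$. We also show that the reciprocal of the Lagrangian Jacobian obeys
a linear wave equation along the initial field lines. It follows that, whatever the magnetic
field, a generic flow breaks down if it is fast enough.
\end{abstract}

\maketitle
\noindent
{\small{\sc AMS Subject Classification (2020)}: 35Q35, 35B44, 76W05.}

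\noindent
{\small{\sc Keywords}: Ideal MHD, stretched solutions, stable blow-up, Lagrangian coordinates.}

\section{Introduction}
Flows that depend linearly on one coordinate have long served as a testing ground for
singularity formation in ideal fluids. The planar stagnation-point flows of \cite{CISY} are
one example. Another is the class of three-dimensional Euler flows $(u(x,t),x_3\gamma(x,t))$,
$x=(x_1,x_2)$, studied by Gibbon, Fokas, and Doering \cite{GFD}. For periodic cross sections,
the computations of Ohkitani and Gibbon \cite{OG} indicated blow-up, and Constantin \cite{C}
proved it by integrating a nonlocal Riccati equation for $\gamma$ along particle paths.
Explicit cylindrically symmetric examples were given in \cite{GMS}.

Gibbon and Ohkitani \cite{GO} extended the class to ideal magnetohydrodynamics (MHD). Their
computations suggested that the stretching rates and the horizontal velocity blow up together,
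and that the horizontal magnetic field does so too, but so late that this is hard to detect.
Constantin's argument does not apply here. Magnetic tension couples neighboring particles, so
the equation for $\gamma$ is no longer an ordinary differential equation. Moreover, the
horizontal flow solves a two-dimensional MHD system which might become singular on its own.
Blow-up in one-dimensional systems related to MHD is studied in \cite{S,DY}, and the recent
preprint \cite{X} addresses the three-dimensional system. For the periodic stretched class,
however, the picture of \cite{GO} has to our knowledge remained unproved.

Our aim is to establish it. Theorem \ref{mainth} exhibits an open set of smooth data, with no
symmetry, whose solutions stay smooth up to a finite time $T$ and satisfy
$$\min\gamma\sim-\frac1\tau,\qquad \|u\|_{L^\infty}\geq\frac{c}{\tau\sqrt{|\log\tau|}},\qquad
\|b\|_{L^\infty}=\tau^{-1/2+o(1)}$$
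as $\tau=T-t\to0$. Here $b$ is the horizontal magnetic field, and any smooth $b\not\equiv0$ can
be prescribed initially. The field grows only like the square root of the stretching rate,
which offers an explanation of its late appearance in the computations.

We will also treat data far from this set. The reciprocal of the Jacobian of the horizontal
flow map turns out to satisfy a linear wave equation along the initial field lines, in which
the pressure enters through a single function of time. The horizontal vorticity does not
appear at all. This yields finite-time breakdown for generic fast flows in an arbitrary
magnetic field (Corollary \ref{fastcor}).

Several of our tools are borrowed. The linearization extends the one in \cite{C}. Its form, a
second-order equation with a scalar multiplier for a power of the Jacobian, is the one known for
the Hunter--Saxton system \cite{L}, and the Lagrangian description of MHD is classical \cite{N}.
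Rescaling with parameters fixed by conditions at one point is used, for example, in
\cite{CHH,CIL}. Writing a linearized operator as a dissipative plus a compact operator in a high
Sobolev norm follows \cite{MRRS}.

Section \ref{prelsec} introduces the equations. In Section \ref{wavesec}, we derive the wave
equation and apply it to fast flows. In Section \ref{gausssec}, we prove that a Gaussian
self-similar solution is linearly stable. The main theorem is proved in Section \ref{stablesec},
and Section \ref{conclsec} discusses its scope.

\section{Preliminaries}\label{prelsec}
\noindent{\bf The stretched MHD equations.}
Let $\T=\R^2/\Z^2$. Consider the incompressible ideal MHD equations on $\T\times\R$ with
velocity $(u,x_3\gamma)$, magnetic field $(b,x_3\beta)$, and total pressure
$\Pi-\frac12P(t)x_3^2$, where $u,b,\gamma,\beta,\Pi$ depend only on $x\in\T$ and $t$.
Both fields are divergence free if and only if
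$$\gamma=-\dv u,\qquad \beta=-\dv b.$$
With $D_t=\partial_t+u\cdot\nabla$, the equations reduce to
\begin{equation}\label{MHD}
\begin{cases}
D_tu=b\cdot\nabla b-\nabla\Pi,\\
D_tb=b\cdot\nabla u,\\
D_t\gamma=-\gamma^2+b\cdot\nabla\beta+\beta^2+P,
\end{cases}
\qquad P=2\int_\T(\gamma^2-\beta^2)\,dx.
\end{equation}
The vertical induction equation is the divergence of the second line, and the value of $P$ is
forced by $\int_\T\gamma\,dx=0$. The vorticity $\omega=\curl u$ and the current $j=\curl b$ obey
\begin{equation}\label{vort}
D_t\omega=\gamma\omega+b\cdot\nabla j-\beta j.
\end{equation}

\medskip\noindent{\bf Local solutions.}
Given the first line of (\ref{MHD}), the third is equivalent to
$$-\Delta\Pi=\tr(\nabla u)^2-\tr(\nabla b)^2+\gamma^2-\beta^2-P.$$
Hence (\ref{MHD}) is a symmetric hyperbolic system for $(u,b)$ with a nonlocal source term
satisfying $\|\nabla\Pi\|_{H^k}\leq C_k\|\nabla(u,b)\|_{L^\infty}\|(u,b)\|_{H^k}$ for $k\geq3$.
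By the usual energy method \cite[Chapter 2]{M}, smooth data $(u_0,b_0)$ give a unique smooth
solution on a maximal interval $[0,T)$, and
\begin{equation}\label{cont}
T<\infty\quad\Longrightarrow\quad\int_0^T\|\nabla(u,b)\|_{L^\infty}\,dt=\infty.
\end{equation}

\begin{remark}
1. The variables of \cite{GO} are $v^\pm=u\pm b$ and $\gamma^\pm=\gamma\pm\beta$.

2. The ansatz in \cite{GO} also allows vertical components independent of $x_3$. These solve
linear equations and do not act back on $(u,b)$, so we omit them.

3. If $(u,b)$ is a solution and $\lambda>0$, then so is $\lambda(u,b)(x,\lambda t)$.
\end{remark}

\section{A linear wave equation}\label{wavesec}
Let $X(a,t)$ be the flow of $u$, with $X(a,0)=a$, and set
$$w=\frac1{\det\nabla_aX},\qquad \cB=b_0\cdot\nabla+\beta_0,$$
where $\beta_0=-\dv b_0$. We also write $\gamma_0=-\dv u_0$.

\begin{theorem}\label{waveth}
For every smooth solution of (\ref{MHD}),
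\begin{equation}\label{wave}
w_{tt}=\cB^2w+P(t)w,\qquad \int_\T\frac{da}{w}=1,\qquad w|_{t=0}=1,\quad w_t|_{t=0}=\gamma_0.
\end{equation}
Moreover, $\gamma\circ X=w_t/w$ and $\beta\circ X=\cB w/w$.
\end{theorem}
\begin{proof}
Liouville's formula gives $w_t=(\gamma\circ X)w$, and the integral in (\ref{wave}) is the area
of $\T$. The second line of (\ref{MHD}) says that $b\circ X=(\nabla_aX)b_0$. Therefore
$(b\cdot\nabla F)\circ X=b_0\cdot\nabla(F\circ X)$ for every function $F$, and
$(\dv b)\circ X=w\dv(b_0/w)$. The last identity reads $\cB w=(\beta\circ X)w$. It follows that
$$\cB^2w=\big((b\cdot\nabla\beta+\beta^2)\circ X\big)w,\qquad
w_{tt}=\big((D_t\gamma+\gamma^2)\circ X\big)w,$$
and the third line of (\ref{MHD}) becomes (\ref{wave}).
\end{proof}

A smooth solution has $w>0$. The next theorem shows that (\ref{wave}) can be incompatible with
this.

\begin{theorem}\label{breakth}
Let $\gamma_*\in C^\infty(\T)$ have mean zero and minimum value $-1$, attained only at
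nondegenerate critical points. There are $\delta>0$ and $T_*<\infty$ such that all smooth data
with $\|\gamma_0-\gamma_*\|_{C^3}+\|b_0\|_{C^4}\leq\delta$ have maximal existence time $T\leq T_*$.
\end{theorem}
\begin{proof}
Let $\phi''=P\phi$, $\phi(0)=1$, $\phi'(0)=0$. While $\phi>0$, put $v=w/\phi$,
$\eta=\int_0^t\phi^{-2}dt$, and $\Gamma=v_\eta=\phi^2v_t$. Then (\ref{wave}) becomes
\begin{equation}\label{veq}
\Gamma_t=\phi^2\cB^2v,\qquad \phi=\int_\T\frac{da}{v},\qquad v|_{t=0}=1,\quad\Gamma|_{t=0}=\gamma_0.
\end{equation}
Choose disjoint closed disks $D_i$ around the minimum points of $\gamma_*$, so small that
$\nabla^2\gamma_*$ is positive definite and $\gamma_*\leq-3/4$ on each of them. Fix a small
$\epsilon>0$ depending on $\gamma_*$, and suppose that
\begin{equation}\label{boot1}
\phi\geq\tfrac12,\qquad\|\Gamma-\gamma_*\|_{C^2}\leq\epsilon\qquad\text{on }[0,t_1],\quad t_1<T.
\end{equation}
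The constants below depend only on $\gamma_*$. Write $\eta_1=\eta(t_1)$.

We have $\|v-1-\eta\gamma_*\|_{C^2}\leq\epsilon\eta$. Positivity of $v$ at a minimum point of
$\gamma_*$ gives $\eta\leq1/(1-\epsilon)$. Hence $v\geq c$ outside the disks, and also everywhere
if $\eta\leq1/2$. By Jensen's inequality, $\phi\geq(\int v)^{-1}\geq3/4$. On $D_i$ we have
$\Gamma\leq-1/2$, so $v\geq(\eta_1-\eta)/2$ there. If $\eta\geq1/2$, then $v$ is uniformly convex
on $D_i$, and thus
$$v\geq\tfrac12(\eta_1-\eta)+c|a-a_i(\eta)|^2\qquad\text{on }D_i,$$
where $a_i(\eta)$ minimizes $v$ over $D_i$. Consequently $\phi\leq C\log(4/(\eta_1-\eta))$, and
\begin{equation}\label{phik}
\int_0^{t_1}\phi^k\,dt=\int_0^{\eta_1}\phi^{k+2}\,d\eta\leq C_k,\qquad k\geq0.
\end{equation}
Since $\Gamma<0$ on the disks, $\phi'=-\phi^{-2}\int\Gamma v^{-2}da\geq-C$. Together with
(\ref{phik}) for $k=0$, this gives $\int_0^t|\phi'|/\phi\leq\log\phi(t)+C$.

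The functions $q^\pm=v_t\pm\cB v$ satisfy the transport equations
$$(\partial_t\mp\cB)q^\pm=-\frac{\phi'}{\phi}(q^++q^-),\qquad q^\pm|_{t=0}=\gamma_0\pm\beta_0.$$
Differentiating up to three times and integrating along characteristics, we find
$$\|q^\pm(t)\|_{C^3}\leq C\exp\int_0^t\Big(C+2\frac{|\phi'|}\phi\Big)\leq C\phi(t)^2.$$
Thus $\Gamma_t=\frac12\phi^2\cB(q^+-q^-)$ has $C^2$ norm at most $C\delta\phi^4$. By (\ref{phik}),
$\|\Gamma-\gamma_*\|_{C^2}\leq C\delta$. For small $\delta$, both bounds in (\ref{boot1}) are
strictly improved, so they hold for every $t_1<T$. Now (\ref{phik}) with $k=0$ gives $T\leq C_0$.
\end{proof}

Rescaling time, we obtain the following consequence.

\begin{corollary}\label{fastcor}
Let $b_0$ be any smooth field, and let $u_0$ be a smooth field whose divergence is a Morse
function. For all large $\lambda$, the solution with data $(\lambda u_0,b_0)$ has a finite maximal
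existence time.
\end{corollary}

\begin{remark}
If the cross section is $\R^2$ and $P=0$, then (\ref{wave}) is solved by d'Alembert's formula.
For instance, if $\beta_0=0$ and $\psi_s$ is the flow of $b_0$, then
$w(a,t)=1+\frac12\int_{-t}^t\gamma_0(\psi_s(a))\,ds$.
\end{remark}

\section{A Gaussian}\label{gausssec}
Theorem \ref{breakth} does not say which quantities become singular, because the horizontal flow
could break down before $w$ vanishes. To control that flow we need a stable profile.
For $y\in\R^2$, let
$$z=|y|^2,\qquad\rho=e^{-z},\qquad p=1-\rho,\qquad\theta=\frac p{2z},\qquad\bar U=\theta y.$$
Then $\dv\bar U=\rho$, $\curl\bar U=0$, and $\bar U\cdot\nabla z=p$, so that
\begin{equation}\label{profile}
\bar U\cdot\nabla\rho=\rho^2-\rho.
\end{equation}
Thus $u=\bar U/(T-t)$, $b=0$ solves (\ref{MHD}) on $\R^2$ with $P=0$. It is an Euler flow of the
cylindrically symmetric type considered in \cite{GMS}. The symmetric matrix $\nabla\bar U$ has
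eigenvalues $\rho-\theta\leq\theta\leq\frac12$.

\begin{lemma}\label{damplemma}
The following inequalities hold on $\R^2$:
$$\tfrac52\rho-1-4(\rho-\theta)\leq-\tfrac27,\qquad
\tfrac52\rho-1-5(\rho-\theta)\leq-\tfrac14,\qquad
\theta+\tfrac12\rho-1-6(\rho-\theta)\leq-\tfrac18.$$
\end{lemma}
\begin{proof}
Let $q=\sqrt\rho$. Simpson's rule overestimates the integral of a function with positive fourth
derivative, so $\theta=\frac12\int_0^1\rho^tdt\leq(1+4q+q^2)/12$. The three left-hand sides are
therefore at most
$$-\tfrac23+\tfrac43q-\tfrac76q^2,\qquad-\tfrac7{12}+\tfrac53q-\tfrac{25}{12}q^2,\qquad
-\tfrac5{12}+\tfrac73q-\tfrac{59}{12}q^2.$$
The maxima of these polynomials are $-\frac27$, $-\frac14$, and
$-\frac5{12}+\frac{49}{177}<-\frac18$.
\end{proof}

For $f\in H^4(\R^2)$, define
$$\cV f(y)=\frac1{2\pi}\int_{\R^2}\Big(\frac{y-y'}{|y-y'|^2}+\frac{y'}{|y'|^2}\Big)f(y')\,dy'.$$
This field has divergence $f$ and zero curl, vanishes at the origin, and satisfies
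$\|\nabla\cV f\|_{H^k}=\|f\|_{H^k}$. Linearizing (\ref{profile}) leads to the operator
$$\cL f=-\bar U\cdot\nabla f+(2\rho-1)f-\nabla\rho\cdot\cV f.$$
The transport part generates a strongly continuous group on $H^4$ and on $H^5$. The last term is
compact on $H^4$, since it gains a derivative and decays at infinity. For $f\in H^5$,
$$\cL f(0)=f(0),\qquad\nabla\cL f(0)=\tfrac12\nabla f(0),\qquad\Delta\cL f(0)=-4f(0).$$
Hence $e^{s\cL}$ preserves the closed subspace
$$Y=\{f\in H^4(\R^2)\;|\;f(0)=0,\ \nabla f(0)=0,\ \Delta f(0)=0\}.$$

\begin{lemma}\label{eiglemma}
The operator $\cL$ has no eigenvalue with $\re\lambda\geq0$ on the complexification of $Y$.
\end{lemma}
\begin{proof}
Suppose that $\cL f=\lambda f$ with $f\in Y$ and $\re\lambda\geq0$. By rotation invariance, we may
assume that $f=\rho\,p\,g(z)e^{\pm in\vartheta}$, where $\vartheta$ is the polar angle and
$n\geq0$. Since $H^4\subset C^{2,1/2}$ and $f\in Y$, we have $g=c+O(z^{1/4})$ as $z\to0$, with
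$c=0$ unless $n=2$. The eigenvalue equation reads
\begin{equation}\label{ode}
\lambda g+pg'=k/p,
\end{equation}
where $ke^{\pm in\vartheta}=2y\cdot\cV f$. Evaluating $\rho,p,g$ under the integral sign at
$\zeta$, we have
\begin{align*}
k&=\frac12\int_0^z\Big[\Big(\frac\zeta z\Big)^{n/2}+\Big(\frac z\zeta\Big)^{n/2}\Big]\rho pg\,d\zeta,
&&n=0,1,\\
k&=\frac12\int_0^z\Big(\frac\zeta z\Big)^{n/2}\rho pg\,d\zeta
-\frac12\int_z^\infty\Big(\frac z\zeta\Big)^{n/2}\rho pg\,d\zeta,&&n\geq2.
\end{align*}
We will repeatedly use that, because $\re\lambda\geq0$,
\begin{equation}\label{compare}
\lambda h+ph'=F\quad\Longrightarrow\quad|h|'\leq|F|/p.
\end{equation}
For $n\geq2$, the Cauchy--Schwarz inequality gives $k=O(\sqrt z)$ as $z\to\infty$. By
(\ref{compare}), $g=O(z^{3/2})$, so $f$ decays exponentially in $z$.

The function $p/z$ is decreasing, and
$$p^2\geq z^2\rho\Big(1+\frac{z^2}{12}\Big),\qquad\frac1{1+z}\leq\frac pz\leq\frac{1+\rho}2.$$
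These bounds imply
\begin{equation}\label{I12}
I_1:=\frac1z\int_0^z\zeta^2\rho p\,d\zeta\leq\frac{p^3}2,\qquad
I_2:=z^2\int_z^\infty\frac{\rho p}\zeta\,d\zeta\leq p^2\Big(\frac12+\frac\rho4\Big).
\end{equation}
The second estimate is immediate. For the first, note that
$$\frac{(zp^3/2)'}{z^2\rho p}=\frac{p^2}{2z^2\rho}+\frac{3p}{2z}
\geq\frac12+\frac{z^2}{24}+\frac3{2(1+z)}\geq1,$$
where the last step follows from $z^3+16\geq12z$.

\smallskip\noindent{\bf The case $n\leq1$.}
Here $|k(z)|\leq z^2\sup_{[0,z]}|g|$. Since $g(0)=0$, (\ref{compare}) and Gronwall's lemma give
$g=0$.

\smallskip\noindent{\bf The case $n\geq3$.}
The kernel is dominated by the one for $n=3$. Hence $k=O(z^{3/2})$ at zero and $k=O(z^{-3/2})$ at
infinity. By (\ref{compare}), $g$ is bounded and $M=\sup|g|/\sqrt z$ is finite. In view of
(\ref{I12}),
$$|k|\leq\frac M{2\sqrt z}(I_1+I_2)\leq\frac{Mp^2}{2\sqrt z}\Big(1-\frac\rho4\Big).$$
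Thus $|g(z)|/\sqrt z\leq M(1-\rho(z)/4)$. Since $g/\sqrt z\to0$ at infinity, $M=0$.

\smallskip\noindent{\bf The case $n=2$.}
Let $d\mu=(\rho p/z)\,dz$ on $(0,\infty)$. Using Frullani's integral, we compute
$$\int d\mu=\log2,\qquad\int z\,d\mu=\tfrac12,\qquad\int p\,d\mu=\log\tfrac43.$$
As $z\to0$, the right side of (\ref{ode}) tends to $-\frac12\int g\,d\mu$. So $pg'$ has a limit,
which must be zero because $g$ is bounded near zero. With $h=g-c$, we obtain
\begin{equation}\label{ceq}
(2\lambda+\log2)c=-\int h\,d\mu
\end{equation}
and $\lambda h+ph'=\cT g/(2p)$, where
$$\cT g(z)=\int_0^z\Big(\frac{\zeta^2}z+p(z)\Big)g\,d\mu(\zeta)-(z-p(z))\int_z^\infty g\,d\mu.$$
The function $\cT g$ is bounded and is $O(z^2)$ at zero. Hence $M=\sup|h|/z$ is finite.

Since $z=-\log(1-p)$,
$$G:=\frac{\rho(z-p)}{p^2}=\frac12-\sum_{i\geq1}\frac{p^i}{(i+1)(i+2)}.$$
Consider first $\cT1$. We have $d\mu\leq dp$, and $\zeta/z\leq p(\zeta)/p(z)$ for $\zeta\leq z$.
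So the first term of $\cT1$ is at most $p^2/3+p^2$, and the subtracted term is at most
$Gp^2\leq p^2/2$. Thus $|\cT1|\leq\frac43p^2$. Next, by (\ref{I12}),
$$|\cT h|\leq M\Big(I_1+\frac{p^3}2+(z-p)\frac{1-p^2}2\Big)\leq Mp^2\Big(p+\frac{(1+p)G}2\Big),$$
and $(1+p)G\leq\frac12+\frac p3-\frac{p^2}4$. It follows from (\ref{compare}) that
\begin{equation}\label{hprime}
|h|'\leq\frac23|c|+M\Big(\frac18+\frac{7p}{12}-\frac{p^2}{16}\Big).
\end{equation}
The bracket is at most $\frac{31}{48}$, so $M\leq\frac{32}{17}|c|$. Integrating (\ref{hprime})
once more gives $|h|\leq\frac23|c|z+M(\frac z8+\frac7{12}(z-p))$, and therefore
$$\int|h|\,d\mu\leq\Big[\frac13+\frac{32}{17}\Big(\frac1{16}+\frac7{12}\Big(\frac12-\log\frac43\Big)\Big)\Big]|c|
\leq0.685\,|c|.$$
But $|2\lambda+\log2|\geq\log2>0.693$. Equation (\ref{ceq}) forces $c=0$, and then $M=0$.
\end{proof}

\begin{proposition}\label{decayprop}
There are $C,\nu>0$ such that $\|e^{s\cL}f\|_{H^4}\leq Ce^{-\nu s}\|f\|_{H^4}$ for all $f\in Y$ and
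$s\geq0$.
\end{proposition}
\begin{proof}
Use the norm $\|f\|^2=\|\nabla^4f\|_{L^2}^2+\|f\|_{L^2}^2$, where $\nabla^4f$ is the full tensor of
fourth derivatives. Let $f\in Y\cap H^5$, and integrate by parts in $\re\langle\cL f,f\rangle$. The
terms quadratic in $\nabla^4f$ contribute at most
$\int(\frac52\rho-1-4(\rho-\theta))|\nabla^4f|^2$. Apart from $-\|f\|_{L^2}^2$, every other term
involves either the compact operator above or a derivative of order at most three with a
coefficient vanishing at infinity. By Lemma \ref{damplemma},
$$\re\langle\cL f,f\rangle\leq-\tfrac27\|f\|^2+\re\langle Qf,f\rangle$$
for a compact operator $Q$ on $Y$. As $Y\cap H^5$ is a core, $\|e^{s(\cL-Q)}\|\leq e^{-2s/7}$ on $Y$.

We now use two facts about strongly continuous semigroups
\cite[Proposition IV.2.12 and Corollary IV.2.11]{EN}. A compact perturbation of the generator does
not change the essential growth bound. If the growth bound exceeds the essential growth bound, it
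is the real part of an eigenvalue of the generator. The essential growth bound of $e^{s\cL}$ on $Y$
is thus at most $-\frac27$, and Lemma \ref{eiglemma} shows that the growth bound is negative.
\end{proof}

\section{Stable blow-up}\label{stablesec}
\noindent{\bf Similarity variables.}
Suppose that $\gamma(\cdot,t)$ has a nondegenerate local minimum with negative value at $x_*(t)$.
This point moves smoothly as long as these properties persist. Set
$$A=-\gamma(x_*),\qquad\Lambda^2=\frac{\Delta\gamma(x_*)}{4A},\qquad y=\Lambda(x-x_*),\qquad
s=\int_0^tA\,dt,$$
and define fields on $\T_\Lambda=\R^2/\Lambda\Z^2$ by
$$u=\dot x_*+\frac A\Lambda U,\qquad b=\frac A\Lambda B,\qquad R=\dv U,\qquad\Omega=\curl U.$$
Then $\gamma=-AR$, and
\begin{equation}\label{normal}
R(0)=1,\qquad\nabla R(0)=0,\qquad\Delta R(0)=-4.
\end{equation}
Let $\alpha=A_s/A$, $\ell=\Lambda_s/\Lambda$, and $\cP=P/A^2$. The material derivative
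$D=A^{-1}D_t=\partial_s+(U+\ell y)\cdot\nabla$ preserves periodicity, and (\ref{MHD}) and
(\ref{vort}) become
\begin{equation}\label{resc}
\begin{cases}
DR=R^2-\alpha R-\cP+\cF,\qquad\cF:=B\cdot\nabla\dv B-(\dv B)^2,\\
D\Omega=-(\alpha+R)\Omega+B\cdot\nabla\curl B+\dv B\curl B,\\
DB=B\cdot\nabla U-(\alpha-\ell)B.
\end{cases}
\end{equation}

Fix a smooth radial cutoff $\chi$ which equals $1$ for $|y|\leq\frac14$ and is supported in
$|y|<\frac12$. Regard $\bar U_\Lambda=\chi(y/\Lambda)\bar U$ as a field on $\T_\Lambda$, and put
$$\rho_\Lambda=\dv\bar U_\Lambda,\qquad V=U-\bar U_\Lambda,\qquad f=R-\rho_\Lambda.$$
Then $\dv V=f$ and $\curl V=\Omega$. We measure the distance to the Gaussian by
$$N=\|f\|_{H^5(\T_\Lambda)}+\|\Omega\|_{H^5(\T_\Lambda)}+\|B\|_{H^6(\T_\Lambda)}.$$
The norms are taken with respect to $dy$. The constants in the Sobolev, product, and
interpolation inequalities are then uniform for $\Lambda\geq1$, and $\|\nabla V\|_{H^5}\leq N$.

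\begin{theorem}\label{mainth}
There is a constant $\Lambda_*$ with the following property. Let $(u_0,b_0)$ be smooth, let
$\gamma_0$ have a nondegenerate local minimum with negative value at $x_*(0)$, and suppose that
\begin{equation}\label{data}
\Lambda_0:=\Lambda(0)>\Lambda_*,\qquad N(0)<1/\Lambda_0.
\end{equation}
Then the maximal existence time $T$ is finite, and the following hold as $\tau=T-t\to0$:
\begin{itemize}
\item[(a)] $\tau A\to1$, $\Lambda^2/|\log\tau|\to\pi$, and $N\to0$. In particular,
$\tau\|\beta\|_{L^\infty}\to0$, and
$\tau\gamma(x_*+y/\Lambda,t)+e^{-|y|^2}\to0$ uniformly for $y\in[-\Lambda/2,\Lambda/2]^2$.
\item[(b)] $\|u\|_{L^\infty}$ and $\|u\pm b\|_{L^\infty}$ are at least $c\,\tau^{-1}|\log\tau|^{-1/2}$
for some $c>0$.
\item[(c)] If $b_0$ has no zero in the disk $|x-x_*(0)|\leq1/\Lambda_0$, then
$\|b\|_{L^\infty}=\tau^{-1/2+o(1)}$.
\end{itemize}
\end{theorem}
\begin{proof}
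Let $m(s)=(\Lambda_0^2+s)^{-1/2}$. For every $c>0$,
\begin{equation}\label{slow}
e^{-cs}m(0)+\int_0^se^{-c(s-s')}m(s')\,ds'\leq C_c\,m(s),
\end{equation}
and the same holds with $m^2$ in place of $m$. We will choose a large constant $K$, and then
$\Lambda_*$ large in terms of $K$. Constants denoted by $C$, and those implicit in $O(\cdot)$, are
independent of both. Assume that on some interval $[0,s_1]$
\begin{equation}\label{boot}
N\leq Km,\qquad\Lambda\geq\frac1{2m}.
\end{equation}
We set $r=K^{1/5}\geq8$ and take $\Lambda_*$ so large that $2r\leq\Lambda$ and $rN^2\leq m$.
The first four steps improve both bounds in (\ref{boot}).

\smallskip\noindent{\bf Step 1: The parameters.}
Where $\chi(y/\Lambda)\neq1$, the derivatives of order $i\geq1$ of $\bar U$ and $\bar U_\Lambda$ are
$O(\Lambda^{-1-i})$. Since $\int_{\R^2}\rho^2=\pi/2$, it follows that
\begin{equation}\label{Pest}
\cP=\frac2{\Lambda^2}\int_{\T_\Lambda}\big(R^2-(\dv B)^2\big)dy=\frac{\pi+O(Km)}{\Lambda^2}.
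\end{equation}
Let $H=-\nabla^2R(0)=2I+O(N)$ and $S=(\partial_jU_i(0))=\frac12I+O(N)$. By (\ref{normal}),
$\tr H=4$ and $\tr S=1$. We evaluate the first equation in (\ref{resc}), its gradient, and its
Hessian at $y=0$:
\begin{gather}
\alpha=1-\cP+\cF(0),\qquad HU(0)=-\nabla\cF(0),\notag\\
H_s+S^TH+HS+2\ell H=(2-\alpha)H+O(\|B\|_{C^4}^2).\label{Heq}
\end{gather}
The trace of (\ref{Heq}) gives $\ell=(1-\alpha)/2+O(N^2)$, because $\tr(HS)=2+O(N^2)$. Hence
\begin{equation}\label{param}
|\alpha-1|+|\ell|\leq C(N^2+\Lambda^{-2}),\qquad|V(0)|=|U(0)|\leq CN^2.
\end{equation}

The symmetric part of $\nabla U$ is at most $\frac12+O(Km)$. The last equation in (\ref{resc})
therefore yields
\begin{equation}\label{Bsup}
\|B\|_{L^\infty}\leq Cm(0)e^{-s/3}.
\end{equation}
Interpolating with $\|B\|_{C^{4,1/2}}\leq CN$, we get $\|B\|_{C^4}\leq CK\Lambda_0^{-1}e^{-s/27}$.

Let $\mathcal H=\frac12\Lambda^2\sqrt{\det H}=\Lambda^2(1+O(N))$. Multiplying (\ref{Heq}) by $H^{-1}$
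and taking the trace, we find $(\log\mathcal H)_s=\cP+O(\|B\|_{C^4}^2)$. By (\ref{Pest}),
\begin{equation}\label{calH}
\mathcal H_s=\pi+O(Km)+O(K^2\Lambda_0^{-2}e^{-2s/27})\,\mathcal H.
\end{equation}
If $\Lambda_*$ is large, this implies $\Lambda\geq3/(4m)$.

\smallskip\noindent{\bf Step 2: The equations for the perturbation.}
In view of (\ref{profile}), (\ref{Pest}), and (\ref{param}), we can write (\ref{resc}) as
\begin{equation}\label{pert}
\begin{cases}
Df=(2\rho_\Lambda-1)f-V\cdot\nabla\rho_\Lambda+B\cdot\nabla\dv B+e_1,\\
D\Omega=-(1+\rho_\Lambda)\Omega+B\cdot\nabla\curl B+e_2,\\
DB=B\cdot\nabla\bar U_\Lambda-B+B\cdot\nabla V+(1-\alpha+\ell)B,
\end{cases}
\end{equation}
where $\|e_1\|_{H^5}+\|e_2\|_{H^5}\leq C(N^2+\Lambda^{-1})\leq Cm$. Here we used that both the
constant $\cP$ and the error made by the cutoff in (\ref{profile}) are $O(\Lambda^{-2})$ on a set of
area $O(\Lambda^2)$, and that $(\partial_s+\ell y\cdot\nabla)\rho_\Lambda$ is $O(|\ell|)$ in $H^5$.
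All energy estimates below rest on the identity
$$\frac d{ds}\int_{\T_\Lambda}F\,dy=\int_{\T_\Lambda}\big(DF+(R+2\ell)F\big)\,dy.$$
Since $\theta+\rho/2\leq\frac14$ for $|y|\geq2$, it gives
$$\frac d{ds}\|B\|_{L^2}^2\leq-\|B\|_{L^2}^2+C\|B\|_{L^\infty}^2,\qquad
\frac d{ds}\|\Omega\|_{L^2}^2\leq-\|\Omega\|_{L^2}^2+Cm^2.$$
By (\ref{slow}), (\ref{Bsup}), and interpolation with (\ref{boot}),
\begin{equation}\label{low1}
\|B\|_{L^2}+\|\Omega\|_{L^2}\leq Cm,\qquad\|\Omega\|_{H^4}\leq CK^{4/5}m.
\end{equation}

\smallskip\noindent{\bf Step 3: The core.}
Let $\chi_r=\chi(y/r)$, and regard $f^\flat=\chi_rf$ as a function on $\R^2$. By (\ref{normal}),
$f^\flat\in Y$. The field
$$W=V-V(0)-\cV f^\flat-\big(\cV(\chi_r\Omega)\big)^\perp$$
vanishes at the origin and has zero divergence and curl in the disk $|y|<r/4$. Its gradient is
$O(N)$ in $L^2$ of this disk. By the interior estimates for harmonic functions,
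$|\nabla^iW|\leq CN/r$ for $|y|\leq r/8$ and $1\leq i\leq4$. For $|y|\geq r/8$ we use the decay of
$\nabla\rho$ and $\nabla\rho_\Lambda$, together with $|V|+|\cV f^\flat|\leq CN(1+|y|)$. Since
$N/r\leq K^{4/5}m$, we conclude from (\ref{param}) and (\ref{low1}) that
\begin{equation}\label{nonlocal}
\|\nabla\rho\cdot(\cV f^\flat-\chi_rV)\|_{H^4}\leq CK^{4/5}m,\qquad
\|V\cdot\nabla\rho_\Lambda\|_{L^2}\leq C\|f^\flat\|_{H^4}+CK^{4/5}m.
\end{equation}
The first equation in (\ref{pert}) gives
\begin{align*}
f^\flat_s-\cL f^\flat={}&(\bar U\cdot\nabla\chi_r)f+\nabla\rho\cdot(\cV f^\flat-\chi_rV)\\
&+\chi_r\big(-(V+\ell y)\cdot\nabla f+B\cdot\nabla\dv B+e_1\big).
\end{align*}
The left side belongs to $Y$. On the right, the first term is $O(N/r^2)$ in $H^4$, and the second
line is $O(rN^2+m)$. By Duhamel's formula, Proposition \ref{decayprop}, and (\ref{slow}),
$$\|f^\flat\|_{H^4}\leq CK^{4/5}m.$$
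Because $\frac52\rho\leq\frac14$ for $|y|\geq2$, the energy identity and (\ref{nonlocal}) now yield
$\frac d{ds}\|f\|_{L^2}^2\leq-\|f\|_{L^2}^2+CK^{8/5}m^2$. Therefore
\begin{equation}\label{low2}
N_0:=\|f\|_{L^2}+\|\Omega\|_{L^2}+\|B\|_{L^2}\leq CK^{4/5}m.
\end{equation}

\smallskip\noindent{\bf Step 4: The highest derivatives.}
Let $E=\|\nabla^5f\|_{L^2}^2+\|\nabla^5\Omega\|_{L^2}^2+\|\nabla^6B\|_{L^2}^2$ and
$N_1=\|f\|_{H^4}+\|\Omega\|_{H^4}+\|B\|_{H^5}$. We differentiate (\ref{pert}), using
$[\partial_i,D]=\partial_iU\cdot\nabla+\ell\partial_i$. The contributions to $\frac12E_s$ are of four
kinds.

The first kind consists of the terms quadratic in the highest derivatives, with coefficients given
by the profile. Up to an error $O(\Lambda^{-2}E)$, their sum is at most
$$\int\big(\tfrac52\rho-1-5(\rho-\theta)\big)\big(|\nabla^5f|^2+|\nabla^5\Omega|^2\big)
+\int\big(\theta+\tfrac12\rho-1-6(\rho-\theta)\big)|\nabla^6B|^2.$$
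By Lemma \ref{damplemma}, this is at most $-E/8$.

The second kind comes from the remaining linear terms. These contribute $O(NN_1+N^3)$, since
$\|V\cdot\nabla\rho_\Lambda\|_{H^5}\leq C(\|\nabla V\|_{H^4}+|V(0)|)$.

The third kind comes from $e_1$, $e_2$, $\ell$, $1-\alpha$, and the nonlinear terms containing at most
five derivatives of $f,\Omega,\nabla V,\nabla B$. By the product estimates, these contribute $O(Nm)$.

It remains to consider the three terms with one derivative too many. For a fixed derivative
$\partial^5$ of order five, write $B'=\partial^5B$ and $V'=\partial^5V$. The terms in question are
$$\int\dv V'\,(B\cdot\nabla\dv B')+\int\curl V'\,(B\cdot\nabla\curl B')+\int\nabla B':\nabla(B\cdot\nabla V').$$
For periodic fields, $\int\nabla F:\nabla G=\int(\dv F\dv G+\curl F\curl G)$. Hence their sum equals
$$\int B\cdot\nabla\big(\dv V'\dv B'+\curl V'\curl B'\big)+O(N^3)=O(N^3).$$

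Now $N^2\leq C(E+N_0^2)$, and $N_1\leq\epsilon N+C_\epsilon N_0$ for every $\epsilon>0$. We arrive at
$E_s\leq-E/8+C(N_0^2+m^2)$. By (\ref{slow}) and (\ref{low2}), $N\leq CK^{4/5}m$. Choosing $K$ so that
$CK^{4/5}\leq K/2$, we have improved both bounds in (\ref{boot}). These bounds keep the minimum at
$x_*$ nondegenerate, so they hold throughout $[0,T)$.

\smallskip\noindent{\bf Step 5: Proof of (a) and (b).}
By (\ref{param}), $\alpha\geq\frac12$. Thus $A\geq A(0)e^{s/2}$, and $T=\int ds/A$ is finite. Since
$\|\nabla(u,b)\|_{L^\infty}\leq CA$, the criterion (\ref{cont}) shows that $s\to\infty$ as $t\to T$.
Consequently $N\to0$ and $\alpha\to1$, and
$$\tau A=\int_s^\infty\exp\Big(-\int_s^{s'}\alpha\Big)ds'\to1,\qquad\frac{|\log\tau|}s\to1.$$
Equation (\ref{calH}) gives first $\mathcal H=O(s)$ and then $\mathcal H/s\to\pi$. This proves (a).
On the unit disk, $U\to\bar U$ and $B\to0$ uniformly. So the oscillations of $u$ and $u\pm b$ are at
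least $cA/\Lambda$, which proves (b).

\smallskip\noindent{\bf Step 6: Proof of (c).}
Along every particle path, $db/ds=b\cdot\nabla_yU$. Hence $(\log|b|)_s\leq\frac12+o(1)$ uniformly,
which gives the upper bound.

In similarity variables, the paths solve $y_s=U+\ell y$. For $|y|\leq1$,
\begin{equation}\label{outward}
y\cdot(U+\ell y)=\tfrac12p+O(Km).
\end{equation}
This is positive on $|y|=1$. The sets of particles lying in $|y|\leq1$ at time $s$ are therefore
nonempty, compact, and decreasing in $s$, so some particle stays in this disk forever. It satisfies
$y\to0$, since otherwise (\ref{outward}) would eventually expel it. Along its path,
$\nabla U\to\frac12I$, and $b\neq0$ by hypothesis. Thus $\log|b|=(\frac12+o(1))s$ there, and (c)
follows.
\end{proof}

\begin{corollary}\label{opencor}
For every smooth field $b_0\not\equiv0$ on $\T$, there is a smooth $u_0$ such that all smooth data
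in an $H^6$ neighborhood of $(u_0,b_0)$ blow up in finite time as described in (a), (b), and (c).
\end{corollary}
\begin{proof}
Choose $x_0$ with $b_0(x_0)\neq0$, and choose $\Lambda_0>\Lambda_*$ so that $b_0$ has no zero in
$|x-x_0|\leq1/\Lambda_0$. Let $u_0(x)=A_0\Lambda_0^{-1}\bar U_{\Lambda_0}(\Lambda_0(x-x_0))$. Initially
$f=\Omega=0$ and $\|B\|_{H^6}=O(1/A_0)$, so (\ref{data}) holds for large $A_0$. The quantities $x_*$,
$A$, $\Lambda$, and $N$ depend continuously on the data in $H^6$, and all the hypotheses of
Theorem \ref{mainth} are open conditions.
\end{proof}

\section{Conclusions and remarks}\label{conclsec}
We have shown that the singularity observed by Gibbon and Ohkitani exists and is stable: the
variables $\gamma^\pm$ and $v^\pm$ and the horizontal magnetic field $b$ all become unbounded at the
same finite time. Near the singular particle the horizontal flow is an almost isotropic expansion.
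Areas there grow like $\tau^{-1+o(1)}$, while a frozen-in field grows like a length. Magnetic tension
is therefore smaller than inertia by a factor $\tau^{1+o(1)}$ and cannot stop the collapse.

Two limitations should be kept in mind. First, we do not show that the particular data used in the
computations of \cite{GO} are attracted to the Gaussian. For the larger family in
Theorem \ref{breakth} we prove only that the solution breaks down, and whether its singularity is
always the one in Theorem \ref{mainth} remains open. Second, stretched solutions have infinite
energy, so nothing is claimed here about finite-energy flows.

\begin{thebibliography}{99}
\bibitem{CHH} J. Chen, T. Y. Hou, and D. Huang, On the finite time blowup of the De Gregorio model for
the 3D Euler equations, {\it Comm. Pure Appl. Math.} {\bf 74} (2021), 1282--1350.

\bibitem{CISY} S. Childress, G. R. Ierley, E. A. Spiegel, and W. R. Young, Blow-up of unsteady
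two-dimensional Euler and Navier--Stokes solutions having stagnation-point form, {\it J. Fluid Mech.}
{\bf 203} (1989), 1--22.

\bibitem{CIL} C. Collot, S. Ibrahim, and Q. Lin, Stable singularity formation for the inviscid
primitive equations, {\it Ann. Inst. H. Poincar\'e C} {\bf 41} (2024), 317--356.

\bibitem{C} P. Constantin, The Euler equations and nonlocal conservative Riccati equations,
{\it Internat. Math. Res. Notices} (2000), no. 9, 455--465.

\bibitem{DY} M. Dai and X. Yang, Finite-time blowup in a one-dimensional magnetohydrodynamics model,
arXiv:2611.20596.

\bibitem{EN} K.-J. Engel and R. Nagel, {\it One-parameter semigroups for linear evolution equations},
Springer, 2000.

\bibitem{GFD} J. D. Gibbon, A. S. Fokas, and C. R. Doering, Dynamically stretched vortices as solutions
of the 3D Navier--Stokes equations, {\it Phys. D} {\bf 132} (1999), 497--510.

\bibitem{GMS} J. D. Gibbon, D. R. Moore, and J. T. Stuart, Exact, infinite energy, blow-up solutions of
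the three-dimensional Euler equations, {\it Nonlinearity} {\bf 16} (2003), 1823--1831.

\bibitem{GO} J. D. Gibbon and K. Ohkitani, Singularity formation in a class of stretched solutions of
the equations for ideal magneto-hydrodynamics, {\it Nonlinearity} {\bf 14} (2001), 1239--1264.

\bibitem{L} J. Lenells, Spheres, K\"ahler geometry and the Hunter--Saxton system,
{\it Proc. R. Soc. A} {\bf 469} (2013), 20120726.

\bibitem{M} A. Majda, {\it Compressible fluid flow and systems of conservation laws in several space
variables}, Springer, 1984.

\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski, and J. Szeftel, On the implosion of a compressible
fluid II: Singularity formation, {\it Ann. of Math.} {\bf 196} (2022), 779--889.

\bibitem{N} W. A. Newcomb, Lagrangian and Hamiltonian methods in magnetohydrodynamics,
{\it Nuclear Fusion Suppl.} {\bf 2} (1962), 451--463.

\bibitem{OG} K. Ohkitani and J. D. Gibbon, Numerical study of singularity formation in a class of Euler
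and Navier--Stokes flows, {\it Phys. Fluids} {\bf 12} (2000), 3181--3194.

\bibitem{S} A. Sarria, On a generalized system with applications to ideal magnetohydrodynamics,
arXiv:2507.14772.

\bibitem{X} Finite-time blowup for 3D ideal magnetohydrodynamics system, preprint, arXiv:2612.33520.
\end{thebibliography}
\end{document}
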